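\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\Mic}{\mathbf{Mic}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\poisson}{\mathbf{Poisson}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\CAlg}{\mathbf{C}^{*}\mathbf{Alg}}
\DeclareMathOperator*{\crit}{crit}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
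\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Symplectic microgeometry over local fields]{Symplectic microgeometry over local fields: exact functorial quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over a non-archimedean local field, the microsymplectic category has a symmetric monoidal quantization functor to finite-dimensional vector spaces. Over a $p$-adic field with $p$ odd, this gives an exact quantization of all Poisson manifolds by $C^*$-algebras, functorial for all Poisson maps. The irreducible representations of the algebra correspond to the symplectic leaves modulo $\hbar$, and the algebra is the universal solution of the quantization rules of Dirac and von Neumann.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The approach to quantization through symplectic groupoids \cite{Kar,Wei,Zak} calls for a functor from symplectic manifolds and canonical relations to vector spaces. Such a functor would turn the multiplication of a symplectic groupoid into an algebra quantizing the Poisson manifold of units. Cattaneo, Dherin and Weinstein \cite{CDW3} settled the classical half of this plan by identifying Poisson manifolds with monoids in the microsymplectic category. They observed that a monoidal functor out of that category would quantize every Poisson manifold and every Poisson map at once. Over the real numbers, the known general constructions are asymptotic in $\hbar$, and functoriality meets obstructions (see Section \ref{sub:history}). In this paper, we carry out the whole plan, with no approximation, over $p$-adic fields.

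We construct three functors. The first one, $Q_\hbar$, sends a manifold to the space of functions on its finite set of points modulo $\hbar$. It sends a symplectic micromorphism with generating function $S$ to the operator
\begin{equation}\label{eq:intro}
\psi(\xi\cdot x/\hbar)\longmapsto\psi\big(S(\xi,y)/\hbar\big),
\end{equation}
where $\psi$ is an additive character of the field. No amplitude is needed: this is a symmetric monoidal functor over every non-archimedean local field, and it turns monoids into $C^*$-algebras. The second functor, $\A_\hbar$, attaches a $C^*$-algebra to a $p$-adic Poisson manifold, without coordinates, by applying the orbit method to the entire Lie algebra of functions. The third one, $Z$, is a $p$-adic version of the Zakrzewski functor of \cite{CDW3}. It integrates Poisson manifolds to monoids, by a closed formula.

For $p$ odd, we prove that $Q_\hbar\circ Z$ and $\A_\hbar$ are isomorphic symmetric monoidal functors. This is our main result (Theorem \ref{thm:main}). The quantization that they define has the following features:
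\begin{itemize}
\item The product is associative at each value of $\hbar$, and \textsl{every} Poisson map gives a $*$-homomorphism. In particular, group actions, momentum maps and integrable systems are quantized, and every coisotropic submanifold gives a module.
\item The irreducible representations correspond to the symplectic leaves modulo $\hbar$. Kirillov's character formula holds for every Poisson structure, however nonlinear, and restriction along a Poisson map is computed by counting points.
\item Dirac's rule for commutators, in exponentiated form, and von Neumann's rule for functions of an observable hold for \textsl{all} observables. Together they characterize the algebra.
\item The functor $\A_\hbar$ applies equally to singular Poisson spaces.
\end{itemize}
At a fixed value of $\hbar$, we work with structures defined over the ring of integers. Passing to germs at $\hbar=0$ removes this restriction and gives a functor on all compact $p$-adic analytic Poisson manifolds (Corollary \ref{cor:analytic}).

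Our results do not solve the quantization problem for real Poisson manifolds, where several of the features above are known to fail. They show that those failures depend on the ground field.

\section{Preliminaries}

\subsection{Poisson geometry over a local field}

Let $F$ be a non-archimedean local field. We write $\oo$ for its ring of integers and $\mm=(\varpi)$ for the maximal ideal. The residue field has $q$ elements and characteristic $p$. We fix a character $\psi:F\to\C^\times$ that is trivial on $\oo$ but not on $\mm^{-1}$. \textbf{Planck's constant} is a nonzero element $\hbar\in\mm$. We denote its valuation by $n$ and put
\[
R=\oo/\hbar\oo,\qquad e(a)=e_\hbar(a)=\psi(a/\hbar).
\]
The pairing $e(ab)$ identifies $R$ with its Pontryagin dual. It follows that each character of a finite $R$-module has the form $e\circ\lambda$ for a unique $R$-linear form $\lambda$.

We write $\oo\langle x\rangle$ for the ring of power series in $x=(x_1,\dots,x_d)$ whose coefficients lie in $\oo$ and tend to zero. Such a series is determined by its values on the \textbf{polydisc} $\oo^d$. A \textbf{space} $X$ is given by an $\oo$-algebra $\OO(X)$ that is a quotient of some $\oo\langle x\rangle$. These algebras are $\mm$-adically complete, and their ideals are closed. A map $\phi:Y\to X$ is an algebra homomorphism $\phi^*:\OO(X)\to\OO(Y)$, and products are given by completed tensor products. The \textbf{points modulo $\hbar$} form the finite set
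\[
X_\hbar=\operatorname{Hom}_{\oo\text{-alg}}(\OO(X),R).
\]
A \textbf{manifold} is a finite disjoint union of polydiscs. For a polydisc $A=\oo^d$, we have $A_\hbar=R^d$.

A \textbf{Poisson space} is a space $X$ with an $\oo$-bilinear Poisson bracket on $\OO(X)$, and a \textbf{Poisson map} is a map that preserves the brackets. We denote by $\poisson$ the symmetric monoidal category of Poisson manifolds. A subspace is \textbf{coisotropic} if its ideal is closed under the bracket.

These notions cover the usual examples. An affine Poisson scheme of finite type over $\oo$ gives a Poisson space by completion. By Cassels' theorem \cite{Cas}, a finite diagram of complex affine Poisson varieties can be defined over $\Z_p$ for infinitely many $p$. Compact analytic Poisson manifolds over $F$ are treated in Section \ref{sub:analytic}.

\subsection{Critical values}

Let $x$ and $\xi$ be two sets of $d$ variables, and let $w$ be a set of parameters. We call $\Phi\in\oo\langle x,\xi,w\rangle$ a \textbf{phase} if it has the form
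\[
\Phi=a(x,w)-\xi\cdot\big(x-b(w)\big)+\varpi\,c(x,\xi,w),
\]
where $a$, $c$ and the components of $b$ lie in $\oo\langle x,\xi,w\rangle$. Its critical points are the fixed points of the map
\[
(x,\xi)\longmapsto\big(x',\ \partial_xa(x',w)+\varpi\,\partial_xc(x,\xi,w)\big),\qquad x'=b(w)+\varpi\,\partial_\xi c(x,\xi,w).
\]
This map is a contraction, both on $\oo\langle w\rangle^{2d}$ and, for each value of $w$, on $\oo^{2d}$. So there is exactly one critical point, and the critical value is a series $\crit\Phi\in\oo\langle w\rangle$. It satisfies
\begin{equation}\label{eq:crit}
\crit\Phi\equiv a(b(w),w)\pmod\mm,\qquad
\partial_w\crit\Phi=\partial_w\Phi\big|_{\text{critical point}}.
\end{equation}

\subsection{The microsymplectic category}

We describe symplectic micromorphisms by generating functions, as in \cite{CDW2}, and we name a cotangent microbundle by its core.

\begin{defn}
A \textbf{micromorphism} $S:A\to B$ between polydiscs is a series
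\[
S(\xi,y)=\xi\cdot\phi(y)+S_+(\xi,y)\in\oo\langle\xi,y\rangle,
\]
where $\phi:B\to A$ is a map, called the \textbf{core map}, and $S_+$ is divisible by $\varpi$ and vanishes to second order at $\xi=0$. A micromorphism between manifolds assigns to each polydisc of $B$ a polydisc of $A$ and such a series.
\end{defn}

The corresponding canonical relation from $T^*A$ to $T^*B$ is $x=\partial_\xi S$, $\eta=\partial_yS$. The divisibility of $S_+$ plays the role of the passage to germs. Indeed, an analytic generating function acquires this form on small polydiscs once it is replaced by $c^{-1}S(c\xi,y)$ with $c$ small.

Put $\ell_\xi(x)=\xi\cdot x$. Following Voronov \cite{Vor}, we define the \textbf{pullback} of a function $f\in\OO(A)$, which may depend on parameters, by
\[
S^*f(y)=\crit_{x,\xi}\big(f(x)-\xi\cdot x+S(\xi,y)\big).
\]
We have $S^*\ell_\xi=S(\xi,\cdot)$. Moreover, for $k\geq0$,
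\begin{equation}\label{eq:estimate}
f\in\mm^k\OO(A)\quad\Longrightarrow\quad S^*f\equiv f\circ\phi\pmod{\mm^{k+1}},
\end{equation}
because the critical point has $\xi=\partial f(x)\equiv0$ modulo $\mm^k$ and $x\equiv\phi(y)$ modulo $\mm$.

The composition of $S:A\to B$ and $T:B\to C$ is
\[
(T\circ S)(\xi,\cdot)=T^*\big(S(\xi,\cdot)\big).
\]
This is the usual generating function of the composed relation. By \eqref{eq:crit}, it is a micromorphism whose core map is the composition of the core maps. The tensor product is the cartesian product on manifolds, and $S(\xi,y)+T(\eta,z)$ on micromorphisms. Identities and symmetries are cotangent lifts, that is, they have $S_+=0$. We obtain the \textbf{microsymplectic category} $\Mic$ over $\oo$. The axioms of a symmetric monoidal category will be checked in the proof of Theorem \ref{thm:Q}.

We write $\Mon(\Mic)$ for the category of monoids in $\Mic$. The only micromorphism from the point to $A$ is $S=0$. Thus a monoid is determined by its product $S:A\otimes A\to A$, and unitality forces the core map of $S$ to be the diagonal.

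\subsection{Functorial quantization}\label{sub:history}

Every real Poisson manifold has a formal star product \cite{Kon}, whose leading part is the generating function of a local symplectic groupoid \cite{CDF,Cab}. Real micromorphisms are quantized by semiclassical Fourier integral operators \cite{CDW4}, which have the form \eqref{eq:intro} with an amplitude. The leading term of an associative amplitude is studied in \cite{CL}. The amplitude cannot be dropped, since any universal formula for a star product involves graphs with oriented cycles \cite{Dito,Wil2}.

There are further obstructions in the real case. Evaluation at a zero of the Poisson structure need not deform to a character of Kontsevich's product \cite{Wil1}. Some singular Poisson algebras have no deformation at all \cite{Mat}. The rules of Dirac and von Neumann are incompatible \cite{Gro}. For $C^*$-algebras, functoriality has been obtained for duals of Lie algebroids \cite{Lan,Fei}.

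Over finite and non-archimedean fields, the theory of constant and linear Poisson structures is well developed. It includes $p$-adic quantum mechanics and the Weyl calculus \cite{VV,Har}, deformations by actions of vector groups \cite{GJ}, the quantization functor of Gurevich and Hadani on symplectic vector spaces \cite{GH}, and Howe's orbit method for compact $p$-adic groups \cite{Howe}. For classical $p$-adic symplectic geometry, see \cite{CP}.

We borrow two tools. The exactness of $p$-adic stationary phase is classical \cite{Hei,DF}. The proof of the orbit method in Section \ref{sub:group} is that of Boyarchenko and Sabitova \cite{BS}. They attribute its idea to Drinfeld, and it rests on an identity of the type introduced in \cite{KV}. We prove the versions that we need, so that the only result taken from the literature without proof, beyond standard facts, is the estimate \eqref{eq:lazard}. What is new here is the use of these tools for arbitrary Poisson structures and micromorphisms, and the functors that come out of it.

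\section{From monoids to \texorpdfstring{$C^*$}{C*}-algebras}

In this section, $F$ is any non-archimedean local field.

\subsection{Stationary phase}

\begin{lem}\label{lem:phase}
For every phase $\Phi$ and every value of the parameters,
\[
|R|^{-d}\sum_{x,\xi\in R^d}e\big(\Phi(x,\xi)\big)=e(\crit\Phi).
\]
\end{lem}

\begin{proof}
We translate the critical point to the origin and subtract the critical value. Then
\[
\Phi=\alpha(x)-\xi\cdot x+\varpi\gamma(x,\xi),
\]
where $\alpha$ and $\gamma$ have coefficients in $\oo$ and vanish to second order at the origin. Let $\Sigma(i,j)$ be the sum of $e(\Phi)$ over the pairs with $x\equiv0$ modulo $\mm^i$ and $\xi\equiv0$ modulo $\mm^j$. We must show that $\Sigma(0,0)=|R|^d$.

Suppose that $2i<n$, and consider $\Sigma(i,i)$. A translation of $\xi$ by a vector $\delta$ with entries in $\mm^{n-i-1}$ preserves the range of summation. It changes $\Phi$ by $-\delta\cdot x$ modulo $\hbar$. Indeed, $\varpi\,\delta\cdot\partial_\xi\gamma$ lies in $\mm^n$, and the terms of higher order in $\delta$ lie in $\mm^{2n-2i-1}\subset\mm^n$. So the sum over $\xi$ vanishes unless $e(\delta\cdot x)=1$ for all such $\delta$. This gives $\Sigma(i,i)=\Sigma(i+1,i)$.

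Suppose now that $2i+1<n$, and consider $\Sigma(i+1,i)$. We may translate $x$ by the same vectors $\delta$. On the range of summation we have $\partial_x\Phi\equiv-\xi$ modulo $\mm^{i+1}$, and the terms of higher order in $\delta$ lie in $\mm^{2n-2i-2}\subset\mm^n$. So $\Phi$ changes by $-\delta\cdot\xi$ modulo $\hbar$, and $\Sigma(i+1,i)=\Sigma(i+1,i+1)$.

Alternating the two steps, we reach $\Sigma(i,j)$ with $i+j=n$ and $i\in\{j,j+1\}$. In this sum, each of $\alpha(x)$, $\xi\cdot x$ and $\varpi\gamma$ lies in $\mm^n$. The sum is therefore its number of terms, $q^{d(n-i)}q^{d(n-j)}=|R|^d$.
\end{proof}

\subsection{Construction of \texorpdfstring{$Q_\hbar$}{Q}}

For a manifold $A$, let $Q_\hbar(A)$ be the space of complex functions on $A_\hbar$. Each $f\in\OO(A)$ gives an element $e(f)$ of $Q_\hbar(A)$, and these elements span. On a polydisc, the plane waves $e(\ell_\xi)$, for $\xi\in R^d$, form a basis.

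For a micromorphism $S:A\to B$, we define $Q_\hbar(S):Q_\hbar(A)\to Q_\hbar(B)$ on each polydisc of $B$ by
\begin{equation}\label{eq:Q}
\big(Q_\hbar(S)u\big)(y)=|R|^{-d}\sum_{x,\xi\in R^d}e\big(S(\xi,y)-\xi\cdot x\big)\,u(x).
\end{equation}
Here $x$ runs over the assigned polydisc of $A$, and $d$ is the dimension of that polydisc.

\begin{thm}\label{thm:Q}
For each $\hbar$, the assignment $Q_\hbar:\Mic\to\Vect_\C$ is a symmetric monoidal functor, and
\begin{equation}\label{eq:exact}
Q_\hbar(S)\,e(f)=e(S^*f)\qquad\text{for all }f\in\OO(A).
\end{equation}
The family of these functors is faithful: if $Q_\hbar(S)=Q_\hbar(S')$ for all $\hbar$, then $S=S'$.
\end{thm}

\begin{proof}
Formula \eqref{eq:exact} is Lemma \ref{lem:phase} for the phase that defines $S^*f$. Applying it twice, we get
\[
Q_\hbar(T)Q_\hbar(S)\,e(\ell_\xi)=Q_\hbar(T)\,e\big(S(\xi,\cdot)\big)=e\big((T\circ S)(\xi,\cdot)\big)=Q_\hbar(T\circ S)\,e(\ell_\xi).
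\]
So $Q_\hbar$ respects composition. It respects tensor products by \eqref{eq:Q}. It sends the cotangent lift of $\phi$ to the map $u\mapsto u\circ\phi$, and hence it respects identities and symmetries.

Suppose that $Q_\hbar(S)=Q_\hbar(S')$ for all $\hbar$. Applying these operators to the characteristic functions of the polydiscs, we see that $S$ and $S'$ assign the same polydiscs. Applying them to plane waves, we see that every value $a$ of $S-S'$ satisfies $\psi(a/\hbar)=1$ for all $\hbar$. This forces $a=0$.

The axioms of a symmetric monoidal category hold in $\Mic$ because they hold after applying each $Q_\hbar$.
\end{proof}

The functor is also compatible with duals. Reversing the symplectic forms replaces $S(\xi,y)$ with $-S(-\xi,y)$, and this replaces $Q_\hbar(S)$ with its complex conjugate.

\subsection{Quantization of monoids}

By Theorem \ref{thm:Q}, a monoid $(A,S)$ makes $Q_\hbar(A)$ into an associative algebra. Its unit is the constant function $1$, and we denote its product by $\star$. Let $\CAlg$ be the category of finite-dimensional $C^*$-algebras and unital $*$-homomorphisms.

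\begin{thm}\label{thm:monoids}
The algebra of a monoid has a unique $C^*$-structure for which all the elements $e(f)$ are unitary. With these structures, $Q_\hbar:\Mon(\Mic)\to\CAlg$ is a symmetric monoidal functor.
\end{thm}

\begin{proof}
By \eqref{eq:exact}, we have $e(f)\star e(g)=e(S^*(f\oplus g))$. So the elements $e(f)$, which are finite in number, are closed under $\star$. If $f$ and $g$ lie in $\mm^k\OO(A)$, then $S^*(f\oplus g)\equiv f+g$ modulo $\mm^{k+1}$, by \eqref{eq:estimate}. Hence the $p$-th power of $e(f)$ has the form $e(f')$ with $f'\in\mm^{k+1}\OO(A)$. It follows that the $p^n$-th power of each $e(f)$ is $1$, so the $e(f)$ form a finite group.

This group spans $Q_\hbar(A)$, which is therefore a quotient of its group algebra. Such a quotient is a sum of matrix blocks of the group algebra, and it inherits a $C^*$-structure. The structure is unique because the $e(f)$ span.

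A morphism of monoids $T$ sends the unitary $e(f)$ to the unitary $e(T^*f)$, so it preserves the involution. The involutions are compatible with tensor products because $e(f)\otimes e(g)=e(f\oplus g)$.
\end{proof}

\section{From Poisson spaces to \texorpdfstring{$C^*$}{C*}-algebras}

From now on, $F$ is a finite extension of $\Q_p$ and $p$ is odd.

\subsection{The Hamiltonian group}\label{sub:group}

Let $L=\bigoplus_kL_k$ be the free Lie algebra over $\Z_p$ on two letters $X,Y$, graded by degree. For $z\in L_k\otimes\Q$, let $v(z)$ be the largest integer $m$ such that $z\in p^mL_k$. The Campbell--Hausdorff series $H=\sum_kH_k$ satisfies
\begin{equation}\label{eq:lazard}
v(H_k)\geq-\frac{k-1}{p-1}
\end{equation}
(see \cite[Ch.~II, \S8]{Bou}). So the elements $p^{k-1}H_k$ lie in $L$ and tend to zero, and they are divisible by $p$ for $k\geq2$.

Let $\mathfrak g$ be a $p$-adically complete Lie algebra over $\Z_p$, possibly with torsion. Formal identities between Lie series whose terms lie in $L$ and tend to zero remain true in $\mathfrak g$. Therefore
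\[
f*g=\sum_{k\geq1}p^{k-1}H_k(f,g)=f+g+\frac p2\,[f,g]+\cdots
\]
is a group law on $\mathfrak g$. We denote this group by $\Gamma(\mathfrak g)$. It is functorial in $\mathfrak g$. The inverse of $f$ is $-f$, commuting elements multiply by addition, and conjugation by $h$ is the linear map $\Ad(h)=\exp(p\ad h)$.

\begin{lem}[cf.~\cite{BS}]\label{lem:KV}
There are Lie series $a$ and $b$, whose terms lie in $L$ and tend to zero, such that
\[
f*g=\Ad\big(a(f,g)\big)f+\Ad\big(b(f,g)\big)g.
\]
\end{lem}

\begin{proof}
We solve $H=e^{\ad\alpha}X+e^{\ad\beta}Y$ degree by degree, with $\alpha_k$ and $\beta_k$ of valuation at least $-(6k-4)/7$. In degree $k+1$, the equation says that $[\alpha_k,X]+[\beta_k,Y]$ equals $H_{k+1}$ minus a sum of terms
\[
\frac1{m!}\,[\alpha_{k_1},[\dots,[\alpha_{k_m},X]]],\qquad m\geq2,\quad k_1+\dots+k_m=k,
\]
and of similar terms in $\beta$ and $Y$. By induction, each of these terms has valuation at least
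\[
-\frac{m-1}2-\frac{6k-4m}7\geq-\frac{6k-4}7.
\]
The same bound holds for $H_{k+1}$. For $k=1$ this is because $H_2=\frac12[X,Y]$, and for $k\geq2$ it follows from \eqref{eq:lazard}. Since $L_{k+1}=[L_k,X]+[L_k,Y]$, we can solve for $\alpha_k$ and $\beta_k$ with the required bound.

Put $a=\sum_kp^{k-1}\alpha_k$ and $b=\sum_kp^{k-1}\beta_k$. Their terms of degree $k$ have valuation at least $(k-3)/7>-1$, so they lie in $L$ and tend to zero.
\end{proof}

\begin{prop}[cf.~\cite{Howe,BS}]\label{prop:orbit}
Let $\ff$ be a finite Lie algebra over $\Z_p$. The irreducible representations $V_\Omega$ of $\Gamma(\ff)$ are indexed by the orbits $\Omega$ of $\Gamma(\ff)$ in the group of characters of $(\ff,+)$, and
\[
\Tr(f\,|\,V_\Omega)=|\Omega|^{-1/2}\sum_{\chi\in\Omega}\chi(f).
\]
\end{prop}

\begin{proof}
Consider the map $\Theta(f,g)=(\Ad(a(f,g))f,\ \Ad(b(f,g))g)$ from $\ff^2$ to itself. It is the identity plus $p$ times a Lie series with integral coefficients. If two points with the same image agree modulo $p^j$, they therefore agree modulo $p^{j+1}$. So $\Theta$ is a bijection.

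By Lemma \ref{lem:KV}, the change of variables $\Theta$ shows that
\[
\sum_{f*g=h}u(f)\,u'(g)=\sum_{f+g=h}u(f)\,u'(g)
\]
for all class functions $u$ and $u'$. Thus the center of the group algebra of $\Gamma(\ff)$ coincides with the invariant part of the group algebra of $(\ff,+)$. We compare their minimal idempotents. In the first algebra, they are the functions $|\ff|^{-1}\dim V\cdot\Tr(-f\,|\,V)$, with $V$ irreducible. In the second, they are the functions $|\ff|^{-1}\sum_{\chi\in\Omega}\chi(-f)$. Evaluation at $f=0$ gives $(\dim V)^2=|\Omega|$, and the formula follows.
\end{proof}

The \textbf{Hamiltonian group} of a Poisson space $X$ is $\Gamma(X)=\Gamma(\OO(X))$. Its product is Dirac's commutator rule in exponentiated form. The map $\Ad(h)$ is an automorphism of the Poisson algebra $\OO(X)$, namely the Hamiltonian flow of $h$ at time $p$. In particular, $\Gamma(X)$ acts on $X_\hbar$.

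\begin{defn}
A \textbf{symplectic leaf modulo $\hbar$} is an orbit of $\Gamma(X)$ in $X_\hbar$.
\end{defn}

\subsection{Construction of \texorpdfstring{$\A_\hbar$}{A}}

Although $\OO(X)$ has infinite rank in general, it has finite quotients that see all of $X_\hbar$. Choose topological generators $x_1,\dots,x_m$ of $\OO(X)$, and let $I$ be the ideal generated by $\hbar$ and the elements $(x_i^q-x_i)^{p^n}$. This ideal has finite index, and it vanishes at every point of $X_\hbar$. Since $p^n\in\hbar\oo$, it is stable under every $\oo$-linear derivation. So $\ff=\OO(X)/I$ is a finite Poisson algebra.

Each point $x\in X_\hbar$ gives a character $f\mapsto e(f(x))$ of $\ff$, and distinct points give distinct characters. This embedding is equivariant, so each leaf $\Omega\subset X_\hbar$ is one of the orbits of Proposition \ref{prop:orbit}. We obtain pairwise inequivalent irreducible unitary representations $V_\Omega$ of $\Gamma(X)$, with characters
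\begin{equation}\label{eq:character}
\Tr(f\,|\,V_\Omega)=|\Omega|^{-1/2}\sum_{x\in\Omega}e\big(f(x)\big).
\end{equation}
This formula shows that they do not depend on the choice of $I$.

\begin{defn}
The \textbf{quantum algebra} $\A_\hbar(X)$ is the image of the group algebra of $\Gamma(X)$ in the sum of the representations $V_\Omega$. We write $U(f)=U_\hbar(f)$ for the image of $f\in\Gamma(X)$.
\end{defn}

Since the $V_\Omega$ are irreducible and inequivalent, we have
\begin{equation}\label{eq:dimension}
\A_\hbar(X)=\bigoplus_{\Omega\subset X_\hbar}\End V_\Omega,\qquad\dim\A_\hbar(X)=|X_\hbar|.
\end{equation}
The faithful positive trace $\tau=\sum_\Omega|\Omega|^{1/2}\Tr_{V_\Omega}$ satisfies
\begin{equation}\label{eq:trace}
\tau\big(U(f)\big)=\sum_{x\in X_\hbar}e\big(f(x)\big).
\end{equation}

In the next statement, the case of Poisson maps is $a=1$. The general case will be used in Section \ref{sub:analytic}.

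\begin{prop}\label{prop:maps}
Let $\phi:Y\to X$ be a map of Poisson spaces such that $\phi^*\{f,g\}=a\{\phi^*f,\phi^*g\}$ for some nonzero $a\in\oo$. Let $\rho:Y_{a\hbar}\to X_\hbar$ be the induced map. There is a unique unital $*$-homomorphism
\[
\A_\hbar(X)\to\A_{a\hbar}(Y),\qquad U_\hbar(f)\mapsto U_{a\hbar}(a\,\phi^*f).
\]
The multiplicity of $V_\Omega$ in the pullback of $V_{\Omega'}$ is
\begin{equation}\label{eq:branching}
\frac{|\Omega'\cap\rho^{-1}(\Omega)|}{|\Omega|^{1/2}\,|\Omega'|^{1/2}}.
\end{equation}
In particular, the homomorphism is injective when $\rho$ is surjective.
\end{prop}

\begin{proof}
The map $f\mapsto a\phi^*f$ is a Lie algebra homomorphism, so it is a group homomorphism $\Gamma(X)\to\Gamma(Y)$. The map $\rho$ is equivariant with respect to it. By \eqref{eq:character}, the pullback of $V_{\Omega'}$ has character
\[
f\longmapsto|\Omega'|^{-1/2}\sum_{y\in\Omega'}e_\hbar\big(f(\rho(y))\big).
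\]
By equivariance, the number of points of $\Omega'$ above $x\in X_\hbar$ is constant on each leaf $\Omega$. It therefore equals $|\Omega'\cap\rho^{-1}(\Omega)|/|\Omega|$. So this character is the combination of the characters \eqref{eq:character} with coefficients \eqref{eq:branching}.

All the representations involved factor through a common finite quotient of $\Gamma(X)$. Hence the pullback of $V_{\Omega'}$ is a sum of copies of the $V_\Omega$, with the stated multiplicities. In particular, it factors through $\A_\hbar(X)$.
\end{proof}

\begin{thm}\label{thm:A}
The assignment $\A_\hbar$ is a contravariant symmetric monoidal functor from the category of Poisson spaces and Poisson maps to $\CAlg$.
\end{thm}

\begin{proof}
Functoriality follows from Proposition \ref{prop:maps}. The two projections of $X\times Y$ give $*$-homomorphisms with commuting images, and hence a $*$-homomorphism
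\[
\A_\hbar(X)\otimes\A_\hbar(Y)\to\A_\hbar(X\times Y),\qquad U(f)\otimes U(g)\mapsto U(f\oplus g).
\]
By \eqref{eq:trace}, it preserves the traces. It is therefore injective, and it is bijective by \eqref{eq:dimension}. Naturality and compatibility with the associativity and symmetry constraints are visible on the generators.
\end{proof}

\begin{cor}
Let $C\subset X$ be a coisotropic subspace with ideal $J$. The average $E_C$ of the finite group $U(J)$ is a projection, whose rank on $V_\Omega$ is $|\Omega\cap C_\hbar|/|\Omega|^{1/2}$. The left module $\A_\hbar(X)E_C$ has dimension $|C_\hbar|$.
\end{cor}

\begin{proof}
The ideal $J$ is a closed Lie subalgebra, so it is a subgroup of $\Gamma(X)$. The average of $e(f(x))$ over the image of $J$ in $\ff$ is $1$ if $x\in C_\hbar$, and $0$ otherwise. Averaging \eqref{eq:character} gives the rank. Multiplying by $\dim V_\Omega=|\Omega|^{1/2}$ and summing over $\Omega$ gives the dimension.
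\end{proof}

\subsection{The rules of Dirac and von Neumann}

A unitary representation $U'$ of the abstract group $\Gamma(X)$ on a Hilbert space is a solution of Dirac's rule. We say that it satisfies \textbf{von Neumann's rule} if the following holds. For each $f\in\OO(X)$, there are orthogonal projections $E_f(c)$ with sum $1$, indexed by the classical values $c\in f(X_\hbar)\subset R$, such that
\begin{equation}\label{eq:vN}
U'\big(h(f)\big)=\sum_ce\big(h(c)\big)\,E_f(c)\qquad\text{for all }h\in\oo[t].
\end{equation}
In other words, each observable has a spectral measure, and a function of an observable is quantized by the functional calculus.

\begin{thm}\label{thm:universal}
A unitary representation of $\Gamma(X)$ satisfies von Neumann's rule if and only if it comes from a $*$-representation of $\A_\hbar(X)$.
\end{thm}

\begin{proof}
A function $f$ is a Poisson map from $X$ to the line with the zero bracket. The quantum algebra of the line is the algebra of functions on $R$, with $U(h)=e(h)$. Let $E_f(c)\in\A_\hbar(X)$ be the image of the characteristic function of $c$. These projections satisfy \eqref{eq:vN}. By \eqref{eq:branching}, the rank of $E_f(c)$ on $V_\Omega$ is $|\Omega\cap f^{-1}(c)|/|\Omega|^{1/2}$. So $E_f(c)$ vanishes unless $c$ is a classical value.

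Conversely, suppose that $U'$ satisfies the rule. Taking $h=t$, we see that $U'(f)=1$ for $f\in I$. So $U'$ is a representation of the finite group $\Gamma(\ff)$, and it is a sum of representations $V_\Omega$ as in Proposition \ref{prop:orbit}. Let $\Omega$ be an orbit that occurs, and let $\chi=e\circ\lambda$ be a point of $\Omega$, with $\lambda:\ff\to R$ linear. We must show that $\lambda$ is an algebra homomorphism.

Fix $f$. The polynomials in $f$ form an abelian subgroup of $\Gamma(\ff)$, on which the group law is addition. By the character formula, the restriction of $\chi$ to this subgroup occurs in $V_\Omega$. By \eqref{eq:vN}, there is therefore an element $c\in R$ such that $e(\lambda(h(f)))=e(h(c))$ for all $h$. Since $h$ may be multiplied by any element of $\oo$, this gives $\lambda(h(f))=h(c)$. In particular, $\lambda(1)=1$ and $\lambda(f^2)=\lambda(f)^2$. This holds for all $f$, and $2$ is invertible, so $\lambda$ is multiplicative. Hence $\lambda\in X_\hbar$, and $\Omega$ is a leaf.
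\end{proof}

\subsection{Changing the source category}\label{sub:analytic}

Let $(M,\pi)$ be a compact analytic Poisson manifold over $F$. A \textbf{model} of $M$ is a manifold $A$ over $\oo$, with an analytic identification of its $\oo$-points with $M$, such that $c\pi$ has coefficients in $\OO(A)$ for all small $c\in\oo$. One model \textbf{refines} another if the identity of $M$ is a map of manifolds from the first to the second.

On a small enough ball, an analytic function is given by a convergent series, whose nonconstant coefficients are as small as we please. It follows that models exist and that any two have a common refinement. For the same reason, given an analytic map $N\to M$ and a model of $M$, there is a model of $N$ that makes it a map of manifolds over $\oo$.

For a model $A$ and a small nonzero $c$, let $\mathcal B(A,c)$ be the $*$-algebra of germs at $\hbar=0$ of families
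\[
\hbar\longmapsto a_\hbar\in\A_{\hbar/c}(A,c\pi).
\]
Proposition \ref{prop:maps}, applied to the identity of $M$, gives compatible inclusions
\[
\mathcal B(A,c')\subset\mathcal B(A,c)\quad\text{for }|c'|\leq|c|,\qquad
\mathcal B(A,c)\subset\mathcal B(A',c)\quad\text{for }A'\text{ refining }A,
\]
whenever both sides are defined. We put
\[
\A(M)=\bigcup_A\ \bigcap_c\ \mathcal B(A,c).
\]
Shrinking $c$ amounts to shrinking the neighborhood of the zero section, so this is the quantum counterpart of taking a germ. For every analytic function $f$ and every family of scalars $t_\hbar\to0$, the algebra $\A(M)$ contains the unitary $U_{\hbar/c}(t_\hbar f/c)$, which does not depend on $c$.

\begin{cor}\label{cor:analytic}
The assignment $M\mapsto\A(M)$ is a contravariant functor from the category of all compact analytic Poisson manifolds over $F$ and all analytic Poisson maps to the category of $*$-algebras.
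\end{cor}

\begin{proof}
Let $N\to M$ be a Poisson map, and let $A$ be a model of $M$. Choose a model $B$ of $N$ for which we have a map $B\to A$. For all small $c$, it is a Poisson map $(B,c\pi_N)\to(A,c\pi_M)$, and so it induces $\mathcal B(A,c)\to\mathcal B(B,c)$. The formula for the homomorphisms in Proposition \ref{prop:maps} shows that these maps commute with the inclusions above and respect composition. Hence they induce a map $\A(M)\to\A(N)$ that is independent of the models and functorial.
\end{proof}

\section{From Poisson manifolds to monoids}

We now identify $\A_\hbar(A)$ with a space of functions when $A$ is a Poisson manifold. The monoid that integrates $A$ will be read off from the product. Since $\A_\hbar(A)$ is the direct sum of the algebras of the polydiscs of $A$, we write the formulas for a single polydisc $\oo^d$.

\subsection{Symbols}

The unitary $U(\ell_\xi)$ depends only on $\xi$ modulo $\hbar$. We define the \textbf{symbol map} $\sigma:\A_\hbar(A)\to Q_\hbar(A)$ by
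\begin{equation}\label{eq:symbol}
\sigma(a)(x)=|R|^{-d}\sum_{\xi\in R^d}\tau\big(a\,U(\ell_{-\xi})\big)\,e(\xi\cdot x).
\end{equation}
Its classical counterpart sends a function $f$, possibly depending on parameters $w$, to
\begin{equation}\label{eq:sharp}
f^\sharp(x)=\crit_{y,\xi}\big((f*\ell_{-\xi})(y)+\xi\cdot x\big).
\end{equation}
The product is computed in the Poisson algebra $\oo\langle y,\xi,w\rangle$, where $\xi$ and $w$ are central. The expression in parentheses is congruent to $f(y)-\xi\cdot(y-x)$ modulo $p$, so it is a phase. Note that $f^\sharp$ does not depend on $\hbar$.

\begin{prop}\label{prop:symbol}
The symbol map is a linear isomorphism, and
\[
\sigma\big(U(f)\big)=e(f^\sharp),\qquad\ell_\eta^\sharp=\ell_\eta.
\]
If $f$ vanishes at $w=0$, then $f^\sharp-f$ is divisible by $\varpi$ and vanishes to second order at $w=0$.
\end{prop}

\begin{proof}
By \eqref{eq:trace}, we have
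\[
\sigma\big(U(f)\big)(x)=|R|^{-d}\sum_{y,\xi\in R^d}e\big((f*\ell_{-\xi})(y)+\xi\cdot x\big).
\]
This equals $e(f^\sharp(x))$ by Lemma \ref{lem:phase}.

Take $f=\ell_\eta$, and fix $\eta$ and $x$ in $\oo^d$. At $\xi=\eta$, the phase in \eqref{eq:sharp} is the constant $\eta\cdot x$, so its $y$-derivative vanishes. Its $\xi$-derivative there is $x-y$ plus $p$ times an integral series in $y$, and so it has a zero, by the contraction principle. This zero gives the critical point, and hence $\ell_\eta^\sharp(x)=\eta\cdot x$. Thus the image of $\sigma$ contains all the plane waves, and $\sigma$ is bijective by \eqref{eq:dimension}.

The congruence $f^\sharp\equiv f$ modulo $\mm$ is the first part of \eqref{eq:crit}. Suppose that $f$ vanishes at $w=0$. There the phase is $\xi\cdot(x-y)$, with critical point $(y,\xi)=(x,0)$ and critical value $0$. At $\xi=0$, the phase equals $f(y,w)$ for all $w$. The second part of \eqref{eq:crit} now gives $\partial_wf^\sharp=\partial_wf$ at $w=0$.
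\end{proof}

\subsection{Construction of \texorpdfstring{$Z$}{Z}}

For a Poisson manifold $A$ and a Poisson map $\phi:B\to A$, we put
\begin{equation}\label{eq:Z}
S_A(\xi,\eta,x)=(\ell_\xi*\ell_\eta)^\sharp(x),\qquad T_\phi(\xi,y)=(\phi^*\ell_\xi)^\sharp(y).
\end{equation}
The difference $\ell_\xi*\ell_\eta-\ell_{\xi+\eta}$ is divisible by $p$ and vanishes to second order at $\xi=\eta=0$. By the last assertion of Proposition \ref{prop:symbol}, the series $S_A$ is therefore a micromorphism $A\otimes A\to A$ with diagonal core map. Likewise, $T_\phi$ is a micromorphism $A\to B$ with core map $\phi$.

We prove the classical identities for these generating functions by checking them after quantization.

\begin{prop}\label{prop:Z}
The formulas $Z(A)=(A,S_A)$ and $Z(\phi)=T_\phi$ define a faithful contravariant symmetric monoidal functor $Z:\poisson\to\Mon(\Mic)$. For each $\hbar$, the symbol map is a monoidal natural isomorphism from $\A_\hbar$ to $Q_\hbar\circ Z$.
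\end{prop}

\begin{proof}
By \eqref{eq:exact} and Proposition \ref{prop:symbol}, we have
\begin{align*}
Q_\hbar(S_A)\big(\sigma U(\ell_\xi)\otimes\sigma U(\ell_\eta)\big)&=e\big((\ell_\xi*\ell_\eta)^\sharp\big)=\sigma\big(U(\ell_\xi)U(\ell_\eta)\big),\\
Q_\hbar(T_\phi)\,\sigma U(\ell_\xi)&=e\big((\phi^*\ell_\xi)^\sharp\big)=\sigma\big(\A_\hbar(\phi)\,U(\ell_\xi)\big).
\end{align*}
The $U(\ell_\xi)$ form a basis. So $\sigma$ carries the product of $\A_\hbar(A)$ to $Q_\hbar(S_A)$, and it carries $\A_\hbar(\phi)$ to $Q_\hbar(T_\phi)$. It also carries the unit to $1$. Finally, $\sigma_{A\times B}=\sigma_A\otimes\sigma_B$, because both sides send $U(\ell_\xi)\otimes U(\ell_\eta)$ to $e(\ell_\xi)\otimes e(\ell_\eta)$.

We need the following identities in $\Mic$: the monoid axioms for $S_A$, the morphism axioms for $T_\phi$, and the compatibility of $Z$ with compositions, identities, tensor products and symmetries. By what we have just shown and by Theorem \ref{thm:A}, each of them holds after applying any $Q_\hbar$. By the faithfulness in Theorem \ref{thm:Q}, they hold in $\Mic$.

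The functor $Z$ is faithful because $\phi$ is the core map of $T_\phi$. The isomorphism $\sigma$ preserves the involutions because it sends the spanning unitaries $U(f)$ to the unitaries $e(f^\sharp)$ of Theorem \ref{thm:monoids}.
\end{proof}

\subsection{The quantization functor}

The first example below recovers the known cases. The other two concern brackets that are in general nonlinear.

\begin{example}
For a constant bracket $\pi$, formula \eqref{eq:Z} gives
\[
S_A=(\xi+\eta)\cdot x+\tfrac p2\,\pi(\xi,\eta),
\]
and $\star$ is the Moyal product. Let now $A$ be the dual of a Lie algebra $\mathfrak g$ that is free of finite rank over $\oo$. Then $\ell_\xi*\ell_\eta=\ell_{\xi*\eta}$, so that $S_A=(\xi*\eta)\cdot x$. The quantum algebra is the group algebra of $\Gamma(\mathfrak g/\hbar\mathfrak g)$, and \eqref{eq:character} is the character formula of \cite{Howe}.
\end{example}

\begin{example}
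Consider the plane with the bracket $\{x_1,x_2\}=w(x_1,x_2)$, where $w$ is arbitrary. The flow $\Ad(h)$ moves a point $z$ by a vector in $p\,w(z)\,\oo^2$. For $h=\ell_\xi$, this vector is $p\,w(z)$ times a function of $\xi$ that is congruent modulo $p$ to an invertible linear map. By the contraction principle, every such vector occurs. So the leaf through $z$ is the ball $z+p\,w(z)R^2$, and the corresponding representation has dimension
\[
\max\big(1,\ |p\,w(z)/\hbar|\big),
\]
where the absolute value is normalized by $|\varpi|=q^{-1}$.
\end{example}

\begin{example}
A zero $z$ of any Poisson structure is a leaf, so it gives a character $U(f)\mapsto e(f(z))$ of the quantum algebra. Compare the real counterexample of \cite{Wil1}.

A family $f=(f_1,\dots,f_k)$ of Poisson commuting functions is a Poisson map to $\oo^k$ with the zero bracket. It is therefore quantized by commuting operators. By \eqref{eq:branching}, the joint eigenvalue $c\in R^k$ has multiplicity exactly $|\Omega\cap f^{-1}(c)|/|\Omega|^{1/2}$ in $V_\Omega$.
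\end{example}

Putting together the functors
\[
\poisson^{\mathrm{op}}\overset{Z}{\longrightarrow}\Mon(\Mic)\overset{Q_\hbar}{\longrightarrow}\CAlg,
\]
we arrive at our main result.

\begin{thm}\label{thm:main}
Let $F$ be a finite extension of $\Q_p$, with $p$ odd, and let $\hbar\in\mm$ be nonzero. Then $Q_\hbar\circ Z$ is a contravariant symmetric monoidal functor from the category of all Poisson manifolds over $\oo$ and all Poisson maps to the category of finite-dimensional $C^*$-algebras. It is isomorphic to $\A_\hbar$. The algebra of $A$ is the space of functions on $A_\hbar$, with complex conjugation as its involution and with the product given on each polydisc by
\[
(u\star u')(x)=|R|^{-2d}\sum_{\xi,\eta,y,z\in R^d}\psi\Big(\frac{S_A(\xi,\eta,x)-\xi\cdot y-\eta\cdot z}{\hbar}\Big)\,u(y)\,u'(z).
\]
It has the following properties.
\begin{enumerate}
\item Its irreducible representations correspond to the symplectic leaves modulo $\hbar$. Their characters are given by \eqref{eq:character}, and their restrictions along Poisson maps by \eqref{eq:branching}.
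\item It is the universal $C^*$-algebra generated by a unitary representation of the Hamiltonian group that satisfies von Neumann's rule.
\item If $m\geq1$ and $\hbar\in\mm^{2m-1}$, the functions that are constant modulo $\mm^m$ form a $C^*$-subalgebra, whose product is the pointwise product and whose norm is the supremum norm. As $\hbar\to0$, these subalgebras exhaust the locally constant functions on $A$.
\end{enumerate}
\end{thm}

\begin{proof}
The assertions on the functor are Theorem \ref{thm:monoids} and Proposition \ref{prop:Z}, and the product formula is \eqref{eq:Q}. The involution sends $e(\ell_\xi)=\sigma U(\ell_\xi)$ to $e(\ell_{-\xi})$, so it is complex conjugation. Property (1) follows from \eqref{eq:dimension} and Proposition \ref{prop:maps}. Property (2) is Theorem \ref{thm:universal}.

For (3), a function that is constant modulo $\mm^m$ is a combination of plane waves $e(\ell_\xi)$ with $\xi\equiv0$ modulo $\mm^{n-m}$. For two such covectors $\xi$ and $\eta$, the difference $S_A(\xi,\eta,x)-(\xi+\eta)\cdot x$ lies in $\mm^{2(n-m)+1}\subset\mm^n$. Hence $e(\ell_\xi)\star e(\ell_\eta)=e(\ell_{\xi+\eta})$, which is the pointwise product. The statement on the norm follows from the uniqueness of the $C^*$-norm.
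\end{proof}

\end{document}
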